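# Exact Bohr–Sommerfeld multiplicities for commuting Hamiltonians at regular and singular energy levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anné and Charbonnel showed that if the joint flow of $k$ commuting semiclassical operators is a free torus action on one regular energy level, then the joint spectrum within $O(h)$ of that level clusters near a lattice. We prove that the number of eigenvalues in each cluster is exactly a Riemann–Roch number of the reduced space. The action need not be free, and the level may be singular. We match the whole joint spectrum in an $h$-independent neighbourhood with the weighted lattice, with a sharp error. At regular levels our hypotheses are also necessary.

## 1. Setting and known results

Write $z=(x,\xi)\in\mathbb R^{2n}$, $\omega=d\xi\wedge dx$, $\iota_{H_f}\omega=-df$ and $\{f,g\}=H_fg$. Let $S(1)$ be the space of smooth functions bounded with all their derivatives, and let $f^w$ be the $h$-Weyl quantization. We use the standard symbolic calculus [Z, Ch. 4]. Consider commuting operators with real symbols,
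$$P_j=\big(p_j+hq_j+O_{S(1)}(h^2)\big)^w,\qquad p_j,q_j\in S(1),\quad 1\le j\le k .$$
Throughout, $\liminf_{z\to\infty}|p(z)|>0$, and $\Sigma=p^{-1}(0)$ is nonempty and connected. The operators of [AC] reduce to this form by functional calculus and an affine change of energy [AC, §§1.1–1.2].

Put $\mathbb T=(\mathbb R/2\pi\mathbb Z)^k$. Anné and Charbonnel assume:

* **(R1)** $0$ is a regular value of $p$, and the flow of each $H_{p_j}$ is $2\pi$-periodic on $\Sigma$.
* **(R2)** The integrals $\delta_j=\int_0^{2\pi}q_j(e^{tH_{p_j}}z)\,dt$ do not depend on $z\in\Sigma$.
* The resulting action of $\mathbb T$ on $\Sigma$ is free.

Let $\alpha_j$ and $\mu_j$ be the actions and Maslov indices of the basic cycles, and set
$$\nu_h(m)=h\Big(m+\frac\mu4+\frac\delta{2\pi}\Big)-\frac\alpha{2\pi},\qquad m\in\mathbb Z^k. \tag{1}$$
Their main theorem says that the joint spectrum in $|\lambda|\le Ch$ lies within $O(h^2)$ of this lattice [AC, Theorems 1, 2]. For $q=0$ they obtain two further results:

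* The error is $O(h^{2-2\epsilon})$ in $|\lambda|\le h^{1-\epsilon}$, where $\epsilon<1/2$ [AC, Corollary 3.2].
* The number of eigenvalues in a cluster with $|\nu_h(m)|\le Ch$ has an asymptotic expansion, whose leading coefficient they compute [AC, Theorem 3].

For $k=1$ these results go back to Helffer–Robert [HR] and Dozias [Do]. To my knowledge they remain the best results under periodicity on a single level.

Exact counts are known in other settings. For homogeneous operators with globally periodic flow, and for global group actions, see Colin de Verdière [CdV], Boutet de Monvel–Guillemin [BG] and Guillemin–Sternberg [GS]. Fedosov [F] treats a formal analogue in deformation quantization. For group actions on compact prequantized manifolds see Meinrenken–Sjamaar [MS], who allow singular levels, and Charles [Ch]. Charles and Vũ Ngọc [CV] count clusters near the bottom of a resonant well by comparison with a harmonic oscillator. In our situation there is neither a global action nor a given model operator.

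## 2. Results

Let $\mathcal I$ be the ideal of $S(1)$ generated by $p_1,\dots,p_k$. Membership in $\mathcal I$ or $\mathcal I^2$ depends only on the germ along $\Sigma$, so we use the same notation for functions defined near $\Sigma$. Our hypotheses are:

* **(P)** A neighbourhood of $\Sigma$ carries a Hamiltonian $\mathbb T$-action whose moment map $J$ satisfies $J_j-p_j\in\mathcal I^2$. Write $X_j=H_{J_j}$.
* **(S)** There are $\delta\in\mathbb R^k$ and a real $\psi\in C_c^\infty$ such that $q_j+X_j\psi-\delta_j/2\pi\in\mathcal I$ for all $j$.

Neither regularity nor freeness is required, and the flow of $p$ need not be periodic off $\Sigma$. Condition (S) holds if $q=0$. Lemma 6 shows that (R1) implies (P), and that (R1) and (R2) imply (S). At a singular level, the existence of the action in (P) is an assumption.

Let $\alpha_j=\oint\xi\,dx$ along $t\mapsto te_j\cdot z$, $0\le t\le2\pi$, with $z\in\Sigma$. Write the differential of $z\mapsto t\cdot z$ as
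$$\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix}.$$
The Maslov index $\mu_j$ is the winding number of $\det(\mathsf A+i\mathsf B)^2$ along the same loop. Define $\nu_h(m)$ by (1), and put $I=J+\alpha/2\pi$ on a small invariant neighbourhood of $\Sigma$.

On a reduced space $I^{-1}(a)/\mathbb T$, let $\mathcal O(m)$ be the line orbibundle whose sections are the functions satisfying $s(t\cdot z)=e^{im\cdot t}s(z)$. For $hm$ near $\alpha/2\pi$, set
$$N_h(m)=\operatorname{RR}\big(I^{-1}(hm)/\mathbb T,\ \mathcal O(m)\big).$$
When the reduced space is an orbifold, RR is the index of the twisted Dolbeault–Dirac operator. In general it is that index on a partial desingularization [MS, Definition 2.3]. Equivalently, one may move $hm$ to a nearby generic point of the image of $I$ [MS, Theorem 2.5]. For an empty level it is $0$.

**Theorem 1.** *Assume (P) and (S). There are $r_1,h_0,C>0$ such that the following holds for $0<h\le h_0$.*

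*In the ball of radius $2r_1$ about $0$, the joint spectrum consists of finitely many eigenvalues of finite multiplicity, and $N_h(m)\ge0$ for every $\nu_h(m)$ in that ball. List these eigenvalues $\lambda$ with multiplicity, and list each such point $\nu=\nu_h(m)$ exactly $N_h(m)$ times. There is a one-to-one matching between parts of the two lists that covers every entry of norm at most $r_1$ in either list, and matched entries satisfy*
$$|\lambda-\nu|\le C\big(h^2+\min(|\lambda|,|\nu|)^2\big). \tag{2}$$
*Under (P) alone, the same holds with $\delta=0$ and with $h$ in place of $h^2$ in (2).*

**Corollary 2.** *Assume (P) and (S). There is $c>0$ such that, for small $h$ and $|\nu_h(m)|\le c\sqrt h$, the ball of radius $h/3$ about $\nu_h(m)$ contains exactly $N_h(m)$ joint eigenvalues. They all lie within $C(h^2+|\nu_h(m)|^2)$ of its centre.*

**Corollary 3.** *Assume (R1) and (R2), without freeness. Then Theorem 1 and Corollary 2 hold with $N_h(m)=\operatorname{RR}(\Sigma/\mathbb T,\mathcal O(m))$. This is a quasi-polynomial in $m$, independent of $h$. If the action is free, it is the polynomial*
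$$\int_{\Sigma/\mathbb T}\exp\Big(\sum_j m_j\,c_1(\mathcal O(e_j))\Big)\operatorname{Td}(\Sigma/\mathbb T).$$

Thus, under the original hypotheses of [AC], the asymptotic expansion of the multiplicity is replaced by a finite exact formula.

**Theorem 4.** *Suppose $0$ is a regular value of $p$. The following are equivalent.*

1. *There is $c(h)\in\mathbb R^k$ such that, for every $R$, the joint spectrum in $|\lambda|\le Rh$ lies within $o(h)$ of $c(h)+h\mathbb Z^k$.*
2. *(R1) and (R2) hold.*

The new features are the exact multiplicities, the treatment of non-free actions and singular levels, the matching in a fixed neighbourhood, and the necessity of (R2). That clustering forces periodicity is an idea going back to Helton [He].

**Sharpness.** Let $n=2$, $k=1$, $\hat H_i=\frac12(x_i^2+\xi_i^2)^w$ and $E=\hat H_1+\hat H_2-1$. Take
$$P=E+(E^2+h^2)f(E)\hat H_1,$$
where $f$ is a cutoff with small support, equal to $1$ near $0$. After the reduction to bounded operators, all hypotheses of [AC] hold. The eigenvalues near $0$ are
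$$\nu+(\nu^2+h^2)\,h(l+\tfrac12),\qquad \nu=h(m+1)-1,\quad 0\le l\le m .$$
The $m$-th cluster has width comparable to $h^2+\nu^2$. Hence both terms in (2) are needed, and $\sqrt h$ is the exact scale at which clusters merge.

**A singular example.** Take the isotropic oscillator on $\mathbb R^3$ and one component of angular momentum, at the level $(1,0)$. The orbit along the axis consists of critical points, so [AC] does not apply. Here the explicit spectrum gives
$$N_h(m)=\lfloor (m_1-|m_2|)/2\rfloor+1,$$
which is not a quasi-polynomial. By Corollary 2, this count persists for every commuting pair that satisfies (S) and has the same principal symbols modulo $\mathcal I^2$.

**Method.** We compactify a neighbourhood of $\Sigma$ by symplectic cutting. On the kernel of a Dirac operator on the cut space, the torus has an exact lattice spectrum with multiplicities $N_h(m)$. A transform built from equivariant Gaussians intertwines this model with $P$ up to the error in (2). A matching lemma then compares the two spectra.

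Constants below are independent of $h$. Inner products are linear in the first variable.

## 3. Preliminaries

**Lemma 5.** *Let $\beta(t,z)$ be a smooth real function of $t\in\mathbb R^k$ and of $z$ in a $\mathbb T$-manifold. Suppose that*
$$\beta(t+t',z)=\beta(t,z)+\beta(t',t\cdot z),\qquad \beta(2\pi e_j,z)=2\pi b_j$$
*with $b$ constant. Then $\beta(t,z)=b\cdot t+\phi(z)-\phi(t\cdot z)$ for some smooth real $\phi$.*

*Proof.* The function $\beta-b\cdot t$ is periodic in $t$. Let $\phi(z)$ be its mean over $\mathbb T$, and average its cocycle identity over $t'$. ∎

**Lemma 6.** *(R1) implies (P), with an action extending the joint flow on $\Sigma$. If (R2) also holds, then (S) holds with the same $\delta$.*

*Proof.* Commutativity of the $P_j$ gives $\{p_i,p_j\}=0$ and $\{p_i,q_j\}=\{p_j,q_i\}$. So $\Sigma$ is coisotropic, and the fields $H_{p_j}$ generate a locally free $\mathbb T$-action along its null foliation.

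By averaging, choose invariant one-forms $\vartheta_i$ on $\Sigma$ with $\vartheta_i(H_{p_j})=\delta_{ij}$. On $\Sigma\times\mathbb R^k_\eta$, the form $\omega|_\Sigma+d(\sum\eta_j\vartheta_j)$ is symplectic near $\eta=0$, and the action has moment map $\eta$. The coisotropic neighbourhood theorem [G] gives a symplectomorphism, equal to the identity on $\Sigma$, onto a neighbourhood of $\Sigma$ in $\mathbb R^{2n}$. Transport the action by this map.

On $\Sigma$ we have $J=p=0$ and $H_{J_j}=H_{p_j}$. Hence $J-p$ vanishes to second order there. Since $p$ is a submersion near $\Sigma$, Taylor's formula gives (P).

Assume (R2). For $z\in\Sigma$, the form $\sum q_j(t\cdot z)\,dt_j$ on $\mathbb R^k$ is closed. Its primitive vanishing at $t=0$ satisfies Lemma 5 with $b=\delta/2\pi$. Differentiating gives $q_j+X_j\phi=\delta_j/2\pi$ on $\Sigma$. Extend $\phi$ to $\psi\in C_c^\infty$ and use Taylor's formula again. ∎

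From now until §8 we assume (P). Near $\Sigma$, write $J=(1+E)p$, where the matrix $E$ vanishes on $\Sigma$. Cut $E$ off so that $\|E\|\le1/2$ everywhere. This extends the germ of $J$ to a tuple in $S(1)$ that also generates $\mathcal I$.

For small $r_*$, let $U$ be the component of $\{|J|<r_*\}$ containing $\Sigma$. It is invariant, and $J:U\to B(0,r_*)$ is proper.

The $\mathbb T$-average of $\xi\,dx$ differs from $\xi\,dx$ by an exact form. After decreasing $r_*$, we therefore have a real $F\in C_c^\infty(\mathbb R^{2n})$ such that
$$\theta=\xi\,dx+dF$$
is invariant on $U$. Cartan's formula gives $d(\theta(X_j))=dJ_j$. Integrating along an orbit in $\Sigma$ shows that $\alpha_j$ is independent of the orbit and that
$$\theta(X_j)=I_j\quad\text{on }U. \tag{3}$$
We write $\nabla=d-i\theta/h$.

**Lemma 7.** *Let $B_j=(b_j+hb_j')^w+O(h^2)$ in operator norm, where $b_j,b_j'\in S(1)$ and the $b_j$ generate $\mathcal I$. If $f_0\in\mathcal I^2$ and $f_1\in\mathcal I$, then*
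$$\|f_1^wu\|\le C\Big(\sum_l\|B_lu\|+h\|u\|\Big),$$
$$\|(f_0+hf_1)^wu\|\le C\Big(\sum_{i,l}\|B_iB_lu\|+h\sum_l\|B_lu\|+h^2\|u\|\Big).$$

*Proof.* The first bound follows from $(ab_l)^w=a^wB_l+O(h)$.

Write $f_0=\sum a_{il}b_ib_l$ with $a_{il}=a_{li}$. Then $\sum a_{il}^wB_iB_l=(f_0+hf_2)^w+O(h^2)$, where
$$f_2=\sum_{i,l}\Big(2a_{il}b_i'b_l+\frac1{2\sqrt{-1}}\big(\{a_{il},b_ib_l\}+a_{il}\{b_i,b_l\}\big)\Big).$$
The terms $a_{il}\{b_i,b_l\}$ cancel by symmetry, so $f_2\in\mathcal I$. Apply the first bound to $f_1-f_2$. ∎

## 4. A compact model

### The cut space

We use Lerman's symplectic cutting [L]. On $U\times\mathbb C^k\times\mathbb C^k$, with coordinates $(z,\zeta^+,\zeta^-)$, put
$$\Theta=\theta+\sum_{j,\pm}\tfrac12|\zeta_j^\pm|^2\,d\arg\zeta_j^\pm .$$
Let $(t^+,t^-)\in\mathbb T\times\mathbb T$ act by $\big((t^+-t^-)\cdot z,\ e^{it^+}\zeta^+,\ e^{it^-}\zeta^-\big)$. Its moment map for $d\Theta$ is, componentwise,
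$$\Psi=\big(I+\tfrac12|\zeta^+|^2,\ -I+\tfrac12|\zeta^-|^2\big).$$

Consider the levels $c=(c^+,-c^-)$ for which the box $\Delta_c=\prod[c_j^-,c_j^+]$ lies in $B(\alpha/2\pi,r_*)$ and has $\alpha/2\pi$ in its interior. They form an open set over which $\Psi$ is proper. By Sard's theorem, this set contains a small closed ball $\mathcal C$ of regular values.

For $c\in\mathcal C$, the quotient $M_c=\Psi^{-1}(c)/(\mathbb T\times\mathbb T)$ is a compact Hamiltonian $\mathbb T$-orbifold with moment map $I$. The slice $\zeta_j^\pm>0$ identifies $I^{-1}(\operatorname{int}\Delta_c)\subset U$ with an open subset of $M_c$. Fix $r'>0$ such that the closure of $U'=U\cap\{|J|<r'\}$ lies in this subset for all $c\in\mathcal C$. We write $J=I-\alpha/2\pi$ on $M_c$ too.

Fix an invariant compatible almost complex structure on $U$. Patching invariant metrics and taking polar decompositions gives invariant compatible almost complex structures on the $M_c$. They agree with the fixed one on $U'$ and depend smoothly on $c$. Since $\mathcal C$ is compact, all geometric bounds below are uniform in $c$.

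For small $h$, choose $c\in\mathcal C\cap h\mathbb Z^{2k}$ and put $M=M_c$. Let $L\to M$ be the line orbibundle whose sections are the functions of weight $c/h$ on $\Psi^{-1}(c)$. The connection $d-i\Theta/h$ descends to $L$ and has curvature $-i\omega/h$. The torus $\mathbb T$ acts on sections by pull-back, with generators
$$\mathcal L_j=\nabla_{X_j}+iI_j/h. \tag{4}$$
So $L$ is an equivariant prequantum bundle for $\omega/2\pi h$. Over $U'$ it is trivial, with $\nabla=d-i\theta/h$ and $\mathcal L_j=X_j$.

### The Dirac operator

Let $D$ be the spin$^c$ Dirac operator on $\Lambda^{0,\bullet}T^*M\otimes L$. Put $\mathcal H=\ker D$, a finite-dimensional space, and let $\Pi$ be the orthogonal projection onto it.

We keep the notation $\nabla$ and $\mathcal L_j$ for the Clifford connection and the generators on this bundle. Formula (4) then holds up to a uniformly bounded endomorphism. Write $\nabla=\nabla'+\nabla''$ for the derivatives along $T^{1,0}$ and $T^{0,1}$. The operators
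$$K_j=-ih\mathcal L_j+\nu_h(0)_j$$
commute with each other and with $D$, and are self-adjoint on $\mathcal H$.

**Proposition 8.** *For small $h$ the following hold.*

(a) *Every smooth section $\sigma$ of $L$ satisfies $\|(1-\Pi)\sigma\|\le C\sqrt h\,(\|\nabla''\sigma\|+\|\sigma\|)$.*

(b) *If $s\in\mathcal H$ has norm $1$ and $s_0$ is its component of degree zero, then*
$$\|s-s_0\|\le C\sqrt h,\quad \|\nabla''s_0\|\le C,\quad \|\nabla s_0\|\le Ch^{-1/2},\quad \|(K_j-J_j)s\|\le C\sqrt h .$$

(c) *The joint spectrum of $K$ on $\mathcal H$ lies in the lattice (1). If $|\nu_h(m)|\le r'/2$, its multiplicity is $N_h(m)$.*

*Proof.* The gap argument follows Ma–Marinescu. Their Lichnerowicz formula [MM, Theorem 2.2] is local, so it holds on orbifolds. It reads
$$D^2=\nabla^*\nabla+(2\mathcal N-n)/h+\mathcal R,$$
where $\mathcal N$ is the form degree and $\mathcal R$ is a uniformly bounded endomorphism. Commuting derivatives in a local unitary frame gives
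$$\nabla'^*\nabla'-\nabla''^*\nabla''=n/h+\nabla_\Xi+\mathcal R',$$
where the complex vector field $\Xi$ and the endomorphism $\mathcal R'$ do not depend on $L$.

Integrating the $(1,0)$-part of $\Xi$ by parts shows that $\langle\nabla_\Xi s,s\rangle=O(e(s))$, where $e(s)=(\|\nabla''s\|+\|s\|)\|s\|$. Hence, for every smooth $s$,
$$\|\nabla s\|^2=2\|\nabla''s\|^2+\tfrac nh\|s\|^2+O(e(s)), \tag{5}$$
$$\|Ds\|^2=2\|\nabla''s\|^2+\tfrac2h\langle\mathcal Ns,s\rangle+O(e(s)). \tag{6}$$

By (6), $D^2\ge1/h$ on odd forms for small $h$. Since $D$ exchanges parities, every nonzero eigenvalue of $D^2$ is at least $1/h$. Applying (6) to $\sigma$ now gives (a).

If $Ds=0$ and $\|s\|=1$, then (6) gives $\|\nabla''s\|\le C$ and $\langle\mathcal Ns,s\rangle\le Ch$. Then (5) gives $\|\nabla s\|\le Ch^{-1/2}$. The Clifford connection preserves degree up to a bounded term, which proves the first three bounds in (b). The fourth follows from (4), because $K_j-J_j=-ih\nabla_{X_j}+O(h)$.

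There is no odd kernel, so $\mathcal H$ is the equivariant index of $D$. We apply the following theorem of Meinrenken and Sjamaar to each component of $M$ [MS, Theorem 2.9 and Corollary 2.11]. For a prequantum orbibundle on a compact Hamiltonian orbifold, the multiplicity of a weight in the equivariant index is the Riemann–Roch number of the corresponding reduced space, singular or not, with its shifted quotient bundle. For the weight $m$, that space is $I^{-1}(hm)/\mathbb T$ and that bundle is $\mathcal O(m)$. This proves (c). ∎

## 5. An equivariant wave packet transform

### General profiles

For $a\in\mathcal S(\mathbb R^n_Y)$ and $z=(x,\xi)$, define
$$(\mathcal T_za)(y)=h^{-n/4}e^{i(\xi\cdot(y-x)-F(z))/h}\,a\big((y-x)/\sqrt h\big).$$
This operator is unitary. If $\operatorname{Op}_1$ denotes Weyl quantization with $h=1$, then
$$\mathcal T_z^*f^w\mathcal T_z=\operatorname{Op}_1\big(f(z+\sqrt h\,\cdot)\big). \tag{7}$$

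A *profile* is a smooth compactly supported map $z\mapsto a_z$ from $U'$ to $\mathcal S$. Set
$$(W_au)(z)=(2\pi h)^{-n/2}\langle u,\mathcal T_za_z\rangle .$$
We regard $W_au$ as a section of $L$ over $M$, extended by zero. Note that $W_a$ is antilinear in $a$.

The cross-ambiguity function of two Schwartz functions is Schwartz, so
$$|\langle\mathcal T_{z'}b,\mathcal T_za\rangle|\le C_N\big(1+|z-z'|/\sqrt h\big)^{-N}. \tag{8}$$
Here $C_N$ is bounded by a product of Schwartz seminorms of $a$ and $b$. Schur's test applied to $W_aW_a^*$ gives $\|W_a\|\le C$. This remains true for $h$-dependent profiles that are uniformly bounded in $\mathcal S$.

Let $\mathcal W[a]$ be the $\operatorname{Op}_1$-symbol of the operator $\langle\cdot,a\rangle a$. For an $h$-independent profile, the Weyl symbol of $W_a^*W_a$ at $z$ is
$$(2\pi)^{-n}\int\mathcal W[a_{z-\sqrt h\,v}](v)\,dv=\|a_z\|^2+O_{S(1)}(\sqrt h). \tag{9}$$

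For a complex vector field $v=(v_x,v_\xi)$, put $\ell_v=v_\xi\cdot Y-v_x\cdot D_Y$, where $D_Y=-i\partial_Y$. Differentiation gives $\partial_v\mathcal T_z=\mathcal T_z\big(-i\theta(v)/h+i\ell_v/\sqrt h\big)$. Therefore
$$\nabla_{\bar v}W_a=-ih^{-1/2}W_{\ell_va}+W_{va}, \tag{10}$$
where $va$ is the derivative of the profile in $z$.

### Equivariant Gaussians

Compatibility of the almost complex structure means that
$$T_z^{1,0}=\{(y,Z(z)y):y\in\mathbb C^n\},$$
with $Z(z)$ symmetric and $\operatorname{Im}Z(z)>0$. Let $g_z^0$ be the positive multiple of $e^{iY\cdot Z(z)Y/2}$ of norm $1$. It is annihilated by $\ell_v$ for $v\in T_z^{1,0}$.

Let $J_j^{(l)}(z)$ be the $\operatorname{Op}_1$-quantization of the homogeneous term of degree $l$ in the Taylor series of $J_j$ at $z$.

**Lemma 9.** *There is a smooth real $\phi$ such that $g_z=e^{i\phi(z)}g_z^0$ satisfies*
$$J_j^{(2)}g=iX_jg+\tfrac{\mu_j}4g\qquad\text{for all }j.$$

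*Proof.* The linearized flow along $t\mapsto te_j\cdot z$ is generated by the quadratic Taylor term of $J_j$. We use the propagation formula for Gaussians [CR, Ch. 3]. The solution of
$$i\partial_ta=J_j^{(2)}(te_j\cdot z)\,a \tag{11}$$
with initial value $e^{iY\cdot ZY/2}$ is
$$\det(\mathsf A+\mathsf BZ)^{-1/2}e^{iY\cdot Z_tY/2},\qquad Z_t=(\mathsf C+\mathsf DZ)(\mathsf A+\mathsf BZ)^{-1}.$$
For $Z=Z(z)$, invariance of $T^{1,0}$ gives $Z_t=Z(te_j\cdot z)$.

For $t\in\mathbb R^k$, let $\beta(t,z)=\frac12\arg\det(\mathsf A+\mathsf BZ(z))$, with the continuous branch vanishing at $t=0$. Since (11) preserves norms, $e^{-i\beta(te_j,z)}g^0_{te_j\cdot z}$ solves it.

The matrix $\mathsf A+\mathsf BZ$ represents the differential of the action on $T^{1,0}$, so $\beta$ is a cocycle. Deforming $Z$ linearly to $i$ shows that $\beta(2\pi e_j,z)=\pi\mu_j/2$. Take $\phi$ from Lemma 5 with $b=\mu/4$. Then $e^{-it\mu_j/4}g_{te_j\cdot z}$ solves (11). Differentiate at $t=0$. ∎

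Choose an invariant $\chi\in C_c^\infty(U';[0,1])$ equal to $1$ on $U\cap\{|J|\le r'/2\}$. Define
$$W=W_{\chi g},\qquad V=\Pi W:L^2(\mathbb R^n)\to\mathcal H,\qquad \hat J_j=J_j^w+h\delta_j/2\pi .$$

**Proposition 10.** *In operator norm,*
$$W\hat J_j=K_jW+O(h^{3/2}),\qquad V\hat J_j=K_jV+O(h^2).$$

*Proof.* Put $a=\chi g$ and $a'=J_j^{(3)}a$. By (7) and Taylor's formula,
$$WJ_j^w=J_jW+\sqrt h\,W_{J_j^{(1)}a}+hW_{J_j^{(2)}a}+h^{3/2}W_{a'}+O(h^2).$$
To justify the remainder, note that after division by $h^2$ the Taylor remainder and all its derivatives are $O((1+|v|)^4)$ in the scaled variable $v$, uniformly in $z$ and $h$. It therefore produces a profile that is bounded in $\mathcal S$.

Since $\ell_{X_j}=-J_j^{(1)}$, formula (10) gives
$$\sqrt h\,W_{J_j^{(1)}a}=-ih\nabla_{X_j}W+ihW_{X_ja}.$$
Lemma 9 and $X_j\chi=0$ give
$$hW_{J_j^{(2)}a}=-ihW_{X_ja}+\tfrac{h\mu_j}4W.$$
By (3), $J_j-ih\nabla_{X_j}=-ihX_j-\alpha_j/2\pi$. Adding these identities, we obtain
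$$W\hat J_j=K_jW+h^{3/2}W_{a'}+O(h^2).$$
This proves the first claim. Since $\Pi$ commutes with $K_j$, the second will follow from $\|\Pi W_{a'}\|\le C\sqrt h$.

The profile $a'$ is $g$ times an *odd* polynomial in $Y$. Let $v_l=(e_l,Ze_l)$, $1\le l\le n$, be the frame of $T^{1,0}$. For a polynomial $b$,
$$\ell_{\bar v_l}(bg)=\big(((\bar Z-Z)Y)_l\,b-D_{Y_l}b\big)g .$$
The matrix $\bar Z-Z$ is invertible. Removing first the cubic terms and then the linear ones, we can write $a'=\sum_l\ell_{\bar v_l}a_l$ with $h$-independent profiles $a_l$. By (10),
$$W_{a'}=i\sqrt h\sum_l\big(\nabla_{v_l}W_{a_l}-W_{\bar v_la_l}\big).$$
Pair this with $s\in\mathcal H$ and integrate by parts. Proposition 8(b) gives
$$|\langle W_{a'}u,s\rangle|\le C\sqrt h\,\|u\|\big(\|\nabla''s_0\|+\|s_0\|\big)\le C\sqrt h\,\|u\|\|s\|. \qquad∎$$

Exact counting requires lower bounds for both $V$ and $V^*$.

**Proposition 11.** *For $u\in L^2(\mathbb R^n)$ and $s\in\mathcal H$,*
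$$\|Vu\|^2\ge\langle(\chi^2)^wu,u\rangle-C\sqrt h\,\|u\|^2,\qquad \|V^*s\|^2\ge\|\chi s\|^2-Ch^{1/4}\|s\|^2 .$$

*Proof.* Formula (10) with $v\in T^{1,0}$ gives $\|\nabla''W\|\le C$. By Proposition 8(a), $\|(1-\Pi)W\|\le C\sqrt h$. The first inequality now follows from (9).

For the second, put $\sigma=\chi s_0$. Then
$$\|V^*s\|^2=\iint \mathcal K(z,z')\,\sigma(z')\overline{\sigma(z)}\,dz\,dz',\qquad \mathcal K(z,z')=(2\pi h)^{-n}\langle\mathcal T_{z'}g_{z'},\mathcal T_zg_z\rangle .$$

We freeze the Gaussian at a point $y\in U'$. Let $\mathcal K_y$ be the same kernel with both profiles replaced by $g_y$. Let $\nabla_y''$ be the $(0,1)$-part of $\nabla$ for the constant complex structure at $y$. The transform with constant profile $g_y$ is the Bargmann transform. So $\mathcal K_y$ is the kernel of the orthogonal projection $\Pi_y$ of $L^2(\mathbb R^{2n})$ onto $\ker\nabla''_y$. The Landau operator $\nabla_y''^*\nabla_y''$ has spectrum $\{0,1/h,2/h,\dots\}$. Consequently
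$$\|f\|^2-\langle\Pi_yf,f\rangle\le h\|\nabla_y''f\|^2\qquad(f\in C_c^\infty). \tag{12}$$

Let $\rho=h^{1/4}$. Choose a real $\varphi\in C_c^\infty(\mathbb R^{2n})$ with $\int\varphi^2=1$, and put $\varphi_y(z)=\rho^{-n}\varphi((z-y)/\rho)$. Then
$$\int\varphi_y(z)\varphi_y(z')\,dy=1+O(|z-z'|/\rho),\qquad\int|\varphi_y(z)\varphi_y(z')|\,dy\le1 .$$
For $z\in\operatorname{supp}\varphi_y\cap\operatorname{supp}\chi$, we have $g_z-g_y=O(\rho)$ in $\mathcal S$. By (8), for $z,z'\in\operatorname{supp}\chi$,
$$\Big|\mathcal K(z,z')-\int\varphi_y(z)\mathcal K_y(z,z')\varphi_y(z')\,dy\Big|\le C_N\Big(\rho+\frac{\sqrt h}\rho\Big)h^{-n}\Big(1+\frac{|z-z'|}{\sqrt h}\Big)^{-N}.$$
Schur's test and (12) give
$$\|\sigma\|^2-\|V^*s\|^2\le Ch^{1/4}\|\sigma\|^2+h\int\|\nabla_y''(\varphi_y\sigma)\|^2\,dy .$$

The complex structure varies by $O(\rho)$ on $\operatorname{supp}\varphi_y$. The last term is therefore at most
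$$Ch\big(\|\nabla''\sigma\|^2+\rho^2\|\nabla\sigma\|^2+\rho^{-2}\|\sigma\|^2\big).$$
By Proposition 8(b), this is $O(\sqrt h)\|s\|^2$, and also $\|\sigma-\chi s\|\le C\sqrt h\,\|s\|$. ∎

## 6. A matching lemma

The next lemma is a local, weighted version of an argument of Bhatia, Davis and McIntosh [BDM].

**Lemma 12.** *Let $A$ and $B$ be commuting $k$-tuples of bounded self-adjoint operators on Hilbert spaces $H_A$ and $H_B$, one of which is finite-dimensional. Let $V:H_A\to H_B$ be bounded, let $\varepsilon>0$, and put $\kappa(r)=\varepsilon^2+r^2$. Suppose that, for all $r\le r_0$ and $u\in\operatorname{Ran}\mathbf 1_{|A|\le r}$,*
$$\|Vu\|\ge\tfrac12\|u\|,\qquad\|(B_jV-VA_j)u\|\le C_0\kappa(r)\|u\|. \tag{13}$$
*Suppose the same holds with $(A,B,V)$ replaced by $(B,A,V^*)$.*

*Then both spectral projections for the ball of radius $r_0$ have finite rank. Moreover, there are $r_1\in(0,r_0/2]$ and $C$, depending only on $k,C_0,r_0$, with the following property. If $\varepsilon\le r_1$, there is a matching of joint eigenvalues of norm at most $2r_1$, counted with multiplicity, that covers all those of norm at most $r_1$ on both sides and satisfies*
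$$|\lambda-\nu|\le C\kappa\big(\min(|\lambda|,|\nu|)\big).$$

*Proof.* Finite rank follows from the lower bounds on $V$ and $V^*$.

*Step 1: separated sets.* Let $S_1\subset\{|\lambda|\le r\}$, with $r\le r_0$, and let $S_2$ be at distance at least $d$ from $S_1$. We claim that $G=\mathbf 1_{S_2}(B)V\mathbf 1_{S_1}(A)$ satisfies
$$\|G\|\le C_1\kappa(r)/d, \tag{14}$$
with $C_1$ depending only on $k$ and $C_0$.

Choose smooth functions $f_j$ equal to $x_j/|x|^2$ for $|x|\ge1$. A dyadic decomposition shows that $f_j(x)=\int e^{it\cdot x}\phi_j(t)\,dt$ with $\phi_j\in L^1$; the piece at scale $2^l$ contributes $O(2^{-l})$ to the $L^1$ norm. Since $\sum x_jf_j(x)=1$ for $|x|\ge1$, the spectral theorem gives
$$G=\frac1d\sum_j\int\phi_j(t)\,e^{it\cdot B/d}(B_jG-GA_j)e^{-it\cdot A/d}\,dt .$$
Together with (13), this proves (14).

*Step 2: Hall's condition.* Put $C_2=100C_1$ and $r_1=\min(r_0/2,\,1/(4C_2))$. Let $S$ be a set of joint eigenvalues of $A$ of norm at most $r_1$. Let $S'$ be the union of the closed balls of radius $C_2\kappa(|\lambda|)$ about the points $\lambda\in S$. These radii satisfy
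$$C_2\kappa(|\lambda|)\le(\varepsilon+|\lambda|)/4, \tag{15}$$
so $S'$ lies in the ball of radius $2r_1$. We show that
$$\|\mathbf 1_{\mathbb R^k\setminus S'}(B)\,V\,\mathbf 1_S(A)\|<\tfrac12 . \tag{16}$$

Set $\rho_l=2^l\varepsilon$, $\Omega_0=\{|x|\le\varepsilon\}$, and $\Omega_l=\{\rho_{l-1}<|x|\le\rho_l\}$ for $l\ge1$. Let $\Omega_l^*$ be the union of $\Omega_l$ and its adjacent shells. Only shells with $\rho_l\le2r_1$ meet $S$. Split $S$ into the sets $S\cap\Omega_l$, and for each $l$ split $\mathbb R^k\setminus S'$ into two parts.

* The part outside $\Omega_l^*$ is at distance at least $\rho_l/4$ from $\Omega_l$. By (14), its block has norm at most $8C_1\rho_l$. These blocks contribute at most $32C_1r_1\le0.08$ in total.
* The part inside $\Omega_l^*$ is at distance at least $C_2\kappa(\rho_l)/4$ from $S\cap\Omega_l$. Its block has norm at most $4C_1/C_2$. Blocks whose indices are congruent modulo $3$ have orthogonal initial spaces and orthogonal ranges. These blocks therefore contribute at most $12C_1/C_2=0.12$.

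This proves (16). By the lower bound in (13), $\mathbf 1_{S'}(B)V$ is injective on $\operatorname{Ran}\mathbf 1_S(A)$. Hence $\operatorname{rank}\mathbf 1_{S'}(B)\ge\operatorname{rank}\mathbf 1_S(A)$.

*Step 3: the matching.* Hall's marriage theorem gives a matching that covers the eigenvalues of $A$ of norm at most $r_1$, with $|\lambda-\nu|\le C_2\kappa(|\lambda|)$. By (15), matched pairs satisfy $\kappa(|\lambda|)\le4\kappa(|\nu|)$. So the required bound holds with $C=4C_2$.

By symmetry, there is a second such matching covering the eigenvalues of $B$ of norm at most $r_1$. By the Mendelsohn–Dulmage theorem, the union of the two matchings contains one that covers both sets. ∎

## 7. Proof of Theorem 1 and its corollaries

Assume (S), and let $\tilde P_j=e^{-i\psi^w}P_je^{i\psi^w}$. This tuple has the same joint spectrum as $P$. Expanding the conjugation gives
$$\tilde P_j=\big(p_j+h(q_j+\{p_j,\psi\})\big)^w+O(h^2).$$
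By the Leibniz rule, $\{p_j-J_j,\psi\}\in\mathcal I$. So (P) and (S) give
$$\tilde P_j-\hat J_j=f_j^w+O(h^2),\qquad f_j\in\mathcal I^2+h\mathcal I. \tag{17}$$
We verify the hypotheses of Lemma 12 for $A=\tilde P$, $B=K|_{\mathcal H}$ and $\varepsilon=h$.

*The side of $\tilde P$.* Let $u\in\operatorname{Ran}\mathbf 1_{|\tilde P|\le r}$ have norm $1$. Lemma 7 applied to $\tilde P$ gives $\|f_j^wu\|\le C(h^2+r^2)$. By (17) and Proposition 10,
$$\|(K_jV-V\tilde P_j)u\|\le C(h^2+r^2).$$
Since $1-\chi^2\in\mathcal I$, Lemma 7 and Proposition 11 give $\|Vu\|^2\ge1-C(r+\sqrt h)$.

*The side of $K$.* Let $s\in\mathcal H$ have norm $1$ and lie in $\operatorname{Ran}\mathbf 1_{|K|\le r}$, with $r\le1$. Proposition 10 gives $\hat J_jV^*=V^*K_j+O(h^2)$. Using this once, and then twice, yields
$$\|\hat J_lV^*s\|\le C(r+h^2),\qquad\|\hat J_i\hat J_lV^*s\|\le C(r^2+h^2).$$
Lemma 7 applied to $\hat J$, together with (17), gives
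$$\|(\tilde P_jV^*-V^*K_j)s\|\le C(h^2+r^2).$$
On $M$ we have $1-\chi\le C|J|$. So Proposition 8(b) gives $\|(1-\chi)s\|\le C(r+\sqrt h)$, and Proposition 11 gives $\|V^*s\|^2\ge1-C(r+h^{1/4})$.

Thus Lemma 12 applies with a small fixed $r_0\le r'/2$, for all small $h$. Proposition 8(c) identifies the spectrum of $K$ with the weighted lattice. This proves (2).

Without (S), take $\psi=0$ and $\delta=0$. Then (17) holds with $f_j=p_j-J_j$ and remainder $O(h)$. The same argument applies with $\varepsilon=\sqrt h$. ∎

*Proof of Corollary 2.* Choose $c$ such that $C(h^2+c^2h)<h/3$ and $C(h^2+4c^2h)<h/3$ for small $h$. Every copy of $\nu_h(m)$ is then matched with an eigenvalue in the stated ball. Conversely, an eigenvalue in that ball has norm at most $2c\sqrt h$, so it is matched with a lattice point at distance less than $h/3$. Distinct lattice points are at least $h$ apart, so this point is $\nu_h(m)$. ∎

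*Proof of Corollary 3.* Lemma 6 gives (P) and (S). Near $\Sigma$, the map $I$ is an invariant proper submersion. Its nearby levels are therefore equivariantly diffeomorphic to $\Sigma$, and these diffeomorphisms identify the bundles $\mathcal O(m)$. The reduced symplectic forms vary continuously, so the index does not change. Kawasaki's index formula [K] shows that it is a quasi-polynomial in $m$. In the free case, the Atiyah–Singer formula gives the stated integral. ∎

## 8. Proof of Theorem 4

Corollary 3 gives (2)⇒(1). Assume (1). Fix $z_0\in\Sigma$ and a small neighbourhood $O$ of $z_0$.

*Quasimodes.* The $p_j$ Poisson commute and are independent at $z_0$. Hence there are symplectic coordinates centred at $z_0$ in which $p_j=\xi_j$ for $j\le k$. Write $x=(x',x'')\in\mathbb R^k\times\mathbb R^{n-k}$, and take $a\in C_c^\infty$ with small support. Transport
$$h^{-(n-k)/4}a(x',x''/\sqrt h)$$
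by a Fourier integral operator quantizing these coordinates [Z, Ch. 11]. This gives unit vectors $u_h$, microlocalized in a compact subset of $O$, with $\|P_ju_h\|\le C_Oh$.

It follows that $\|\mathbf 1_{|P|>Rh}u_h\|\le C_O'/R$. Using (1), and letting first $h\to0$ and then $R\to\infty$, we get
$$\big\|\big(e^{-2\pi iP_j/h}-e^{-2\pi ic_j(h)/h}\big)u_h\big\|\to0. \tag{18}$$

*Periodicity.* By Egorov's theorem, $e^{-2\pi iP_j/h}u_h$ is microlocalized in $e^{2\pi H_{p_j}}(O)$. By (18), this set meets $O$. Since $O$ is arbitrary, $z_0$ is fixed by $e^{2\pi H_{p_j}}$. Thus (R1) holds, and Lemma 6 gives (P).

*The subprincipal integrals.* Construct $W$ with $\delta=0$. Formula (7) gives $Wq_j^w=q_jW+O(\sqrt h)$. By Proposition 10 and Lemma 7,
$$WP_j=(K_j+hq_j)W+O_R(h^{3/2})\quad\text{on }\operatorname{Ran}\mathbf 1_{|P|\le Rh}.$$

On $L^2(U')$ we have $K_j=-ihX_j+\nu_h(0)_j$. Hence $e^{-2\pi i(K_j+hq_j)/h}$ is multiplication by
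$$e^{-2\pi i\nu_h(0)_j/h}\,e^{-i\Delta_j(z)},\qquad\Delta_j(z)=\int_0^{2\pi}q_j(te_j\cdot z)\,dt .$$
Apply Duhamel's formula to $\mathbf 1_{|P|\le Rh}u_h$, use (18), and again let $h\to0$ and then $R\to\infty$. This yields
$$\|(e^{-i\Delta_j}-\gamma_j(h))Wu_h\|\to0,\qquad\gamma_j(h)=e^{2\pi i(\nu_h(0)_j-c_j(h))/h}.$$

By (9), applied with additional cutoffs, $\|Wu_h\|\to1$ and the mass of $Wu_h$ outside $O$ tends to $0$. Therefore
$$\limsup_{h\to0}\big|e^{-i\Delta_j(z_0)}-\gamma_j(h)\big|\le\sup_O|\Delta_j-\Delta_j(z_0)| .$$
Shrinking $O$ shows that $\gamma_j(h)\to e^{-i\Delta_j(z_0)}$. But $\gamma_j(h)$ does not depend on $z_0$. So $\Delta_j$ is constant modulo $2\pi$ on the connected set $\Sigma$, and hence constant. This is (R2). ∎

## References

[AC] C. Anné, A.-M. Charbonnel, *Bohr–Sommerfeld conditions for several commuting Hamiltonians*, Cubo 6 (2004), no. 2, 15–34; arXiv:math-ph/0210026.

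[BDM] R. Bhatia, C. Davis, A. McIntosh, *Perturbation of spectral subspaces and solution of linear operator equations*, Linear Algebra Appl. 52/53 (1983), 45–67.

[BG] L. Boutet de Monvel, V. Guillemin, *The Spectral Theory of Toeplitz Operators*, Ann. of Math. Studies 99, 1981.

[CdV] Y. Colin de Verdière, *Sur le spectre des opérateurs elliptiques à bicaractéristiques toutes périodiques*, Comment. Math. Helv. 54 (1979), 508–522.

[Ch] L. Charles, *Toeplitz operators and Hamiltonian torus actions*, J. Funct. Anal. 236 (2006), 299–350.

[CR] M. Combescure, D. Robert, *Coherent States and Applications in Mathematical Physics*, Springer, 2012.

[CV] L. Charles, S. Vũ Ngọc, *Spectral asymptotics via the semiclassical Birkhoff normal form*, Duke Math. J. 143 (2008), 463–511.

[Do] S. Dozias, *Clustering for the spectrum of h-pseudodifferential operators with periodic flow on an energy surface*, J. Funct. Anal. 145 (1997), 296–311.

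[F] B. Fedosov, *Deformation Quantization and Index Theory*, Akademie Verlag, 1996.

[G] M. Gotay, *On coisotropic imbeddings of presymplectic manifolds*, Proc. Amer. Math. Soc. 84 (1982), 111–114.

[GS] V. Guillemin, S. Sternberg, *Homogeneous quantization and multiplicities of group representations*, J. Funct. Anal. 47 (1982), 344–380.

[He] J. W. Helton, *An operator algebra approach to partial differential equations*, Indiana Univ. Math. J. 26 (1977), 997–1018.

[HR] B. Helffer, D. Robert, *Puits de potentiel généralisés et asymptotique semi-classique*, Ann. Inst. H. Poincaré Phys. Théor. 41 (1984), 291–331.

[K] T. Kawasaki, *The index of elliptic operators over V-manifolds*, Nagoya Math. J. 84 (1981), 135–157.

[L] E. Lerman, *Symplectic cuts*, Math. Res. Lett. 2 (1995), 247–258.

[MM] X. Ma, G. Marinescu, *The spin$^c$ Dirac operator on high tensor powers of a line bundle*, Math. Z. 240 (2002), 651–664; arXiv:math/0111138.

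[MS] E. Meinrenken, R. Sjamaar, *Singular reduction and quantization*, Topology 38 (1999), 699–762; arXiv:dg-ga/9707023.

[Z] M. Zworski, *Semiclassical Analysis*, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.
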